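\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{The Dimension-Free Hermite-Hadamard inequality\\ via two harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermite-Hadamard, subharmonicity, torsion function, maximum principle}
\subjclass[2020]{26B25, 31B05, 35B50, 60J65.}

\begin{abstract}
Lu and Steinerberger proved that a subharmonic function $f$ with nonnegative boundary values on a convex domain $\Omega \subset \mathbb{R}^n$, $n \geq 2$, satisfies
$$ \int_{\Omega} f \, dx \leq \frac{\sqrt{2}}{\pi} |\Omega|^{1/n} \int_{\partial \Omega} f \, d\sigma.$$
We give a short proof that uses neither symmetrization nor the isoperimetric inequality nor $P$-functions. It consists of making the torsion function harmonic in two different ways, each time by adding a quadratic polynomial.
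\end{abstract}
\maketitle

\section{Introduction and results}
\subsection{Introduction.} According to the Hermite-Hadamard inequality, the mean of a convex function over an interval is at most its mean over the two endpoints. Steinerberger \cite{stein} found an analogue for subharmonic functions with nonnegative boundary values on convex domains $\Omega \subset \mathbb{R}^n$, namely
\begin{equation}\label{hh}
\int_{\Omega} f \, dx \leq c_n |\Omega|^{1/n} \int_{\partial \Omega} f \, d\sigma.
\end{equation}
We write $c_n$ for the best constant. Lu \& Steinerberger \cite{lu} discovered that $c_n \leq \sqrt{2}/\pi$ for all $n \geq 2$, and Beck et al.~\cite{beck} lowered this to $1/\sqrt{2\pi}$. Extremal domains are studied in \cite{berg, burdzy, hoskins}, and Young \cite{young} recently determined $c_2 \approx 0.358$. For the sharp inequality between the averages over $\Omega$ and $\partial\Omega$, see Larson \cite{larson}.

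\subsection{The inequality.} This note gives an elementary proof of the theorem of \cite{lu}, with the constant of \cite{beck}. Throughout, $n \geq 2$, the set $\Omega \subset \mathbb{R}^n$ is nonempty, open, bounded and convex, and $\omega_n$ is the volume of the unit ball.

\begin{theorem}[\cite{beck, lu}] Let $f: \overline{\Omega} \rightarrow \mathbb{R}$ be upper semicontinuous, subharmonic in $\Omega$ and nonnegative on $\partial \Omega$. Then
$$ \int_{\Omega} f \, dx \leq \frac{|\Omega|^{1/n}}{\sqrt{2\pi}} \int_{\partial \Omega} f \, d\sigma \leq \frac{\sqrt{2}}{\pi} |\Omega|^{1/n} \int_{\partial \Omega} f \, d\sigma.$$
No constant below $1/(2\sqrt{\pi}) \approx 0.28$, in particular not $0.22$, is valid for all $n \geq 2$.
\end{theorem}

It was asked in \cite{lu} how $c_n$ behaves for large $n$. At the end of the note we show, by a separate short argument, that $c_n \rightarrow 1/(\pi \sqrt{e})$.

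\subsection{The gradient estimate.} The torsion function of $\Omega$ is the solution $u \in C^2(\Omega) \cap C(\overline{\Omega})$ of
$$ -\Delta u = 1 \quad \mbox{in}~\Omega, \qquad u = 0 \quad \mbox{on}~\partial \Omega.$$
It is nonnegative by the maximum principle. We denote by $R = (|\Omega|/\omega_n)^{1/n}$ the radius of a ball with the same volume as $\Omega$.

\begin{theorem}[\cite{beck, lu}] We have $u(x) \leq (R/\sqrt{n}) \dist(x, \partial \Omega)$ in $\Omega$. Wherever the derivative along the inward unit normal $\nu$ exists, it satisfies
$$ \frac{\partial u}{\partial \nu} \leq \frac{R}{\sqrt{n}} \leq \frac{|\Omega|^{1/n}}{\sqrt{2\pi}}.$$
\end{theorem}

For smooth $\Omega$ and $f$, Theorem 1 is then immediate from Green's identity
\begin{equation}\label{green}
\int_{\Omega} f \, dx = \int_{\partial \Omega} f \, \frac{\partial u}{\partial \nu} \, d\sigma - \int_{\Omega} u \, \Delta f \, dx,
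\end{equation}
a reduction that goes back to Niculescu \& Persson \cite{nicu}.

\subsection{Earlier proofs.} The argument in \cite{lu} combines the law of the hitting time of a hyperplane, the Markov property at an optimized time, and the symmetrization theorem for the lifetime of Brownian motion. The simplest proof known to us, and the closest to ours, is the one in \cite[\S 6]{beck}. It quotes the two inequalities
\begin{equation}\label{two}
\max u \leq \frac{R^2}{2n} \qquad \mbox{and} \qquad \frac{\partial u}{\partial \nu} \leq \sqrt{2 \max u}.
\end{equation}
The first is taken from Talenti's comparison theorem \cite{talenti}, which rests on rearrangement, the coarea formula and the sharp isoperimetric inequality. The second is taken from the $P$-function method of Payne and Sperb \cite{payne, sperb}, which rests on a differential inequality for $|\nabla u|^2 + 2u$, Hopf's lemma and the mean curvature of $\partial \Omega$.

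We keep the division into these two steps and dispense with both theories. The inequalities \eqref{two} can be read off, in a few lines each, from the harmonic functions
$$ 2n u + |x|^2 \qquad \mbox{and} \qquad 2u + (L - x_n)^2.$$
The main observation concerns the first: a Brownian path can leave $\Omega$ at distance more than $r$ from its starting point only if it is in $\Omega$ when it first reaches distance $r$, and at that moment it is uniformly distributed on a sphere. Integrating in $r$ produces the volume of $\Omega$, with the sharp constant.

What we offer here is the proof; the inequalities are known. This includes the moment bound \eqref{moment} below, which is among Sakai's estimates for the least harmonic majorant of $|x|^p$ \cite{sakai}. Lemma 2 is an instance of the classical method of barriers at a supporting hyperplane \cite[Chapter 14]{gt}.

\section{Two Lemmata}

We use two basic facts about Brownian motion started at the origin (see e.g.~\cite[\S 3.1]{mp}). If $0 \in \Omega$ and $X$ is the point where the path first meets $\partial \Omega$, then $h(0) = \mathbb{E}\, h(X)$ for every $h \in C(\overline{\Omega})$ that is harmonic in $\Omega$. By rotation invariance, the point where the path first meets the sphere $S_r = \{|x| = r\}$ is uniformly distributed on $S_r$.

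\begin{lemma}[Spheres] We have $u \leq R^2/(2n)$ in $\Omega$.
\end{lemma}
\begin{proof} Take any point of $\Omega$ as the origin. The function $2nu + |x|^2$ is harmonic in $\Omega$ and equals $|x|^2$ on $\partial \Omega$, so
$$2n u(0) = \mathbb{E}|X|^2.$$
If $|X| > r$, then the path meets $S_r$ before it meets $\partial \Omega$, so its first point on $S_r$ lies in $\Omega$. Since that point is uniformly distributed,
$$ \mathbb{P}(|X| > r) \leq \frac{\sigma(\Omega \cap S_r)}{n \omega_n r^{n-1}}.$$
Therefore
\begin{equation}\label{moment}
\mathbb{E}|X|^n = \int_0^{\infty} n r^{n-1} \, \mathbb{P}(|X| > r) \, dr \leq \frac{1}{\omega_n} \int_0^{\infty} \sigma(\Omega \cap S_r) \, dr = \frac{|\Omega|}{\omega_n} = R^n.
\end{equation}
As $n \geq 2$, Jensen's inequality gives $\mathbb{E}|X|^2 \leq R^2$.
\end{proof}

\begin{lemma}[Slabs] Let $L>0$. If $\Omega \subset \{x_n > 0\}$ and $2u \leq L^2$, then $u \leq L x_n$ in $\Omega$.
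\end{lemma}
\begin{proof} This is clear where $x_n \geq L$. On $U = \Omega \cap \{x_n < L\}$, the function
$$2u + (L - x_n)^2$$
is harmonic. At each point of $\partial U$, one of its two terms vanishes and the other is at most $L^2$. By the maximum principle the sum is at most $L^2$ in $U$, which says that $u \leq L x_n - x_n^2/2$ there.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem 2] Given $x \in \Omega$, take a nearest boundary point as the origin. By convexity, we can rotate so that $\Omega \subset \{y: y_n > 0\}$. Lemma 1 allows us to apply Lemma 2 with $L = R/\sqrt{n}$, and
$$u(x) \leq L x_n \leq L|x| = \frac{R}{\sqrt{n}} \dist(x, \partial \Omega).$$
Since $u = 0$ on $\partial\Omega$, it follows that $\partial u/\partial \nu \leq R/\sqrt{n}$.

The remaining inequality $R/\sqrt{n} \leq |\Omega|^{1/n}/\sqrt{2\pi}$ says that the ball of radius $\sqrt{n}$ has volume at least $(2\pi)^{n/2}$. This holds for $n=2$ and $n=3$, where the volumes are $2\pi$ and $4\sqrt{3}\pi$. It passes from $n$ to $n+2$, because the ball of radius $\sqrt{n+2}$ in $\mathbb{R}^{n+2}$ contains the product of the ball of radius $\sqrt{n}$ in $\mathbb{R}^n$ and a disk of radius $\sqrt{2}$.
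\end{proof}

\begin{proof}[Proof of Theorem 1] If $\partial \Omega$ is smooth and $f$ is smooth on $\overline{\Omega}$, insert Theorem 2 and $u \, \Delta f \geq 0$ into \eqref{green}. This gives the first inequality, and the second holds since $\pi < 4$. The function $f \equiv 1$ on the unit disk shows that $c_2 \geq 1/(2\sqrt{\pi})$.

Smoothness is removed by the usual approximation. If $f$ is smooth, nonnegative and subharmonic near $\overline{\Omega}$, approximate $\Omega$ in the Hausdorff metric by smooth convex domains; their volume and surface measures converge weakly \cite[\S\S 3.4, 4.2]{schneider}. If $f \in C(\overline{\Omega})$, replace it by $\max(f,0)$ and assume $0 \in \Omega$. Mollifications of $f(tx)$, with $t \uparrow 1$, are of the previous kind and approximate $f$ uniformly on $\overline{\Omega}$. If $f$ is only upper semicontinuous, take continuous functions on $\partial \Omega$ decreasing to $f$ and apply the inequality to their harmonic extensions, which majorize $f$.
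\end{proof}

\textbf{High dimensions.} Both theorems are now proved. We close with the question from \cite{lu} about large $n$. The argument uses the Poisson kernel of a half-space, as in \cite{stein}, and maximizes its integral over sets of given volume, as Ahlfors \& Beurling \cite{ahlfors} did in the plane.

\begin{proposition} The best constants in \eqref{hh} satisfy $\lim_{n \rightarrow \infty} c_n = 1/(\pi \sqrt{e}) \approx 0.193$.
\end{proposition}
\begin{proof} Put $P(y) = 2y_n/(n \omega_n |y|^n)$ and $p = n/(n-1)$. Choose $\lambda > 0$ so that $D = \{P > \lambda\}$ has volume 1. This set has the form $\{|y|^n < a y_n\}$, so it is bounded and convex. By homogeneity $|\{P > t\}| = (\lambda/t)^p$ for $t>0$, whence
$$ \int_D (P - \lambda) \, dy = \int_{\lambda}^{\infty} (\lambda/t)^p \, dt = (n-1)\lambda \qquad \mbox{and} \qquad \int_D P \, dy = n \lambda.$$
We claim that $(n-1)\lambda \leq c_n \leq n\lambda$.

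For the lower bound, apply \eqref{hh} to the harmonic function $P - \lambda$ on $D \cap \{y_n > \varepsilon\}$. It vanishes on the curved part of the boundary, so its boundary integral is at most $\int_{\{y_n = \varepsilon\}} P \, d\sigma = 1$. Now let $\varepsilon \rightarrow 0$.

For the upper bound, let $\Omega \subset \{x_n > 0\}$ have volume 1, and let $N \in C^1(\mathbb{R}^n)$ be its Newtonian potential (logarithmic if $n=2$), so that $-\Delta N = 1_{\Omega}$. The superlevel set $D$ maximizes the integral of $P$ among sets of volume 1, so
$$ 2 \, \partial_n N(x) = \int_{\Omega} P(y - x) \, dy \leq n \lambda \qquad \mbox{for all}~x \in \mathbb{R}^n.$$
Let $x^*$ be the reflection of $x$ in $\{x_n = 0\}$. The function $N(x) - N(x^*)$ has Laplacian $-1$ in $\Omega$. It is nonnegative on $\overline{\Omega}$, since $|x-y| \leq |x^*-y|$ for $x, y \in \overline{\Omega}$. By the maximum principle,
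$$u(x) \leq N(x) - N(x^*) \leq n \lambda x_n.$$
Using this bound and scaling in place of the two Lemmata, the proofs above give $c_n \leq n\lambda$.

Finally, let $\theta$ be uniformly distributed on $S_1$ and $\theta_n^+ = \max(\theta_n, 0)$. In polar coordinates, the condition $|D| = 1$ reads
$$ n \lambda = \frac{2}{\sqrt{n} \, \omega_n^{1/n}} \Big( \mathbb{E} \big(\sqrt{n} \, \theta_n^+\big)^p \Big)^{1/p}.$$
The variables $\sqrt{n} \, \theta_n$ have second moment 1 and converge in law to a standard Gaussian. Since $p \rightarrow 1$, the last factor tends to $1/\sqrt{2\pi}$ by uniform integrability. Stirling's formula gives $\sqrt{n} \, \omega_n^{1/n} \rightarrow \sqrt{2 \pi e}$, and thus $n \lambda \rightarrow 1/(\pi \sqrt{e})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahlfors} L. Ahlfors and A. Beurling, Conformal invariants and function-theoretic null-sets, Acta Math. 83 (1950), 101--129.

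\bibitem{beck} T. Beck, B. Brandolini, K. Burdzy, A. Henrot, J. J. Langford, S. Larson, R. G. Smits and S. Steinerberger, Improved bounds for Hermite-Hadamard inequalities in higher dimensions, J. Geom. Anal. 31 (2021), 801--816.

\bibitem{berg} M. van den Berg, D. Bucur and M. Nahon, Shape optimisation of the maximum of the gradient of the torsion function on convex sets, arXiv:2610.08408.

\bibitem{burdzy} K. Burdzy, I. Ftouhi and P. Mariano, Geometric properties of optimizers for the maximum gradient of the torsion function, arXiv:2512.09400.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{hoskins} J. G. Hoskins and S. Steinerberger, Towards optimal gradient bounds for the torsion function in the plane, J. Geom. Anal. 31 (2021), 7812--7841.

\bibitem{larson} S. Larson, A sharp multidimensional Hermite-Hadamard inequality, arXiv:2005.01853.

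\bibitem{lu} J. Lu and S. Steinerberger, A dimension-free Hermite-Hadamard inequality via gradient estimates for the torsion function, arXiv:1905.03216.

\bibitem{mp} P. M\"orters and Y. Peres, Brownian Motion, Cambridge University Press, 2010.

\bibitem{nicu} C. P. Niculescu and L.-E. Persson, Old and new on the Hermite-Hadamard inequality, Real Anal. Exchange 29 (2003/04), 663--685.

\bibitem{payne} L. E. Payne, Bounds for the maximum stress in the Saint Venant torsion problem, Indian J. Mech. Math., Special Issue (1968), 51--59.

\bibitem{sakai} M. Sakai, Isoperimetric inequalities for the least harmonic majorant of $|x|^p$, Trans. Amer. Math. Soc. 299 (1987), 431--472.

\bibitem{schneider} R. Schneider, Convex Bodies: The Brunn-Minkowski Theory, 2nd ed., Cambridge University Press, 2014.

\bibitem{sperb} R. Sperb, Maximum Principles and Their Applications, Academic Press, 1981.

\bibitem{stein} S. Steinerberger, The Hermite-Hadamard inequality in higher dimensions, arXiv:1808.07794.

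\bibitem{talenti} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{young} C. Young, The sharp gradient bound for the planar torsion function, arXiv:2612.19668.

\end{thebibliography}

\end{document}
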